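\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\halt}[1]{\mathrm{HALT}^1_{#1}}
\newcommand{\win}{\operatorname{in}}
\newcommand{\wout}{\operatorname{out}}

\title{Which Time Bounds Can Be Verified for One-Tape Turing Machines?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We characterize the functions $T$ for which it is decidable whether a given one-tape Turing machine runs in time at most $T(n)$. For non-decreasing $T(n)\geq n+1$, the problem is decidable iff $\liminf T(n)/(n\log n)=0$ and $T$ is manageable in the sense of Gajser. For arbitrary $T(n)\geq n+1$, it is decidable iff $T$ satisfies a weak form of manageability and every machine that runs in time $T(n)$ runs in linear time. The results hold for deterministic and for nondeterministic machines, over any input alphabet.

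We also prove an optimal local version of the Trakhtenbrot--Hartmanis gap theorem. If a one-tape machine always halts but does not run in linear time, then every interval $[n,n+w)$ with $w\leq n$ contains an input length on which it needs $\Omega(n\log w)$ steps.

\section{Introduction}

Fix a function $T$ and let $\halt{T}$ be the problem of whether a given one-tape Turing machine makes at most $T(n)$ steps on all inputs of length $n$, for all $n$. For which $T$ is this problem decidable? If $T(n_0)\leq n_0$ for some $n_0$, it is decidable for a simple reason, so suppose that $T(n)\geq n+1$ throughout.

Gajser~\cite{G13} proved that $\halt{T}$ is undecidable when $T(n)=\Omega(n\log n)$. His main theorem \cite[Theorem~4.7]{G13} says that it is decidable when $n\log n/T(n)$ tends to infinity at a computable rate and $T$ is \emph{manageable}, which means that $T$ can be compared effectively with linear expressions. He later extended these results to nondeterministic machines~\cite{G15,Gthesis} and studied the complexity of the problem for linear bounds~\cite{G20}. To our knowledge these are the strongest results so far. They do not cover functions that are neither $o(n\log n)$ nor $\Omega(n\log n)$, and they do not tell whether the two effectiveness assumptions are needed.

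We give a necessary and sufficient condition. It is simplest for non-decreasing $T$ (see Theorem~\ref{monotone}):
\[
\halt{T}\text{ is decidable}\quad\textbf{iff}\quad T\text{ is manageable and }\liminf_{n\to\infty}\frac{T(n)}{n\log n}=0 .
\]
Thus manageability is necessary, the computable rate is not, and the limit may be replaced by a lower limit. In particular, some verifiable bounds exceed $2^n$ infinitely often.

What if $T$ is not monotone? Our main result, Theorem~\ref{main}, has no assumption on $T$: the problem $\halt{T}$ is decidable iff $T$ is \emph{weakly manageable} and only linear-time machines run in time $T(n)$. The second condition is necessary because \emph{every} halting machine that is not linear-time can carry an arbitrary computation along with its head without making a single extra step (see Theorem~\ref{clock}). This condition refers to machines, and one would prefer a condition on the growth of $T$. We give a sufficient condition of that kind in Corollary~\ref{windowcor}. Theorem~\ref{adic} shows why an exact one cannot be expected: within a family of bounds that all look alike locally, decidability depends on whether a certain binary sequence can be computed in exponential time.

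Our positive results rest on crossing sequences, which go back to Hennie~\cite{Hennie} and Trakhtenbrot~\cite{Tra}. Trakhtenbrot and Hartmanis~\cite{Har} showed that time $o(n\log n)$ allows only regular languages. Kobayashi~\cite{Kob} gave a quantitative proof, nondeterministic versions are in~\cite{Pig,TYL}, and Gajser~\cite{G13,Gthesis} deduced that time $o(n\log n)$ is in fact linear. These theorems give a lower bound of order $n\log n$ for \emph{infinitely many} lengths, which is not enough for an oscillating $T$. We show that, for each $\delta>0$, such lengths occur in \emph{every} interval $[n,n+n^\delta)$, and we find the correct order of the bound for intervals of any width (see Theorem~\ref{window}).

We borrow three ideas. The description of linear running times in Lemma~\ref{lines} is a variant of Gajser's decomposition of inputs into pumpable parts~\cite{G13}. The sieve that discards a fixed fraction of the cells in each pass is the clock of \cite[Lemma~4.1]{G13}. Dividing the tape into segments that merge when a simulation runs out of space is a technique from cellular automata~\cite{BPT,BDS}; here it has to be driven by a single head whose motion we do not control.

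\section{Preliminaries}

\paragraph{Basic notation.}
The set $\NN$ contains $0$, and $\log$ means $\log_2$. Replacing $T$ by $\lfloor T\rfloor$ changes neither $\halt{T}$ nor the manageability of $T$, so all time bounds are functions $T:\NN\to\NN$. They are not assumed to be computable.

\paragraph{Models used.}
A \emph{machine} has one two-way infinite tape. An input of length $n$ is written in cells $0,\dots,n-1$, the head starts on cell $0$ in a non-halting state, and it moves left or right in each step. Machines may be taken to be deterministic, or to be nondeterministic with at least one move available in each non-halting state. The input alphabet may be a part of the description of the machine, or a fixed non-empty set. We fix any one of these settings; that of~\cite{G13} is deterministic with the alphabet in the description.

A \emph{run} is a finite initial part of a computation, possibly with no steps. Let $t_M(n)$ be the supremum of the numbers of steps in runs of $M$ on inputs of length $n$. We say that $M$ \emph{runs in time $T$} if $t_M(n)\leq T(n)$ for all $n$, and $\halt{T}$ asks whether a given machine does so. The machine \emph{always halts} if it has no infinite computation; by K\H{o}nig's lemma, this means that all $t_M(n)$ are finite. It is \emph{linear} if it runs in time $Cn+D$ for some constants $C,D$, and \emph{superlinear} if it always halts and is not linear. Note that a machine can waste any even number of steps by moving right and back.

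We first dispose of the easy case, following \cite[Proposition~4.6]{G13}.

\begin{proposition}\label{trivial}
If $T(n_0)\leq n_0$ for some $n_0$, then $\halt{T}$ is decidable.
\end{proposition}
\begin{proof}
A machine with $t_M(n_0)\leq n_0$ never scans cell $n_0$, so $t_M(n)=t_M(n_0)$ for all $n\geq n_0$. Hence the algorithm only needs the constants $T(0),\dots,T(n_0)$ and $\min_{n\geq n_0}T(n)$.
\end{proof}

\paragraph{Manageable functions.}
As in~\cite{G13}, the function $T$ is \emph{manageable} if, given integers $A_0,\dots,A_k\geq1$ and $B_0,\dots,B_k\geq0$, we can decide whether
\begin{equation}\label{manag}
T(A_0+x_1A_1+\dots+x_kA_k)\geq B_0+x_1B_1+\dots+x_kB_k\quad\text{for all }x_1,\dots,x_k\in\NN .
\end{equation}
For example, $T$ is manageable if its graph is definable in Presburger arithmetic.

A \emph{line} is a tuple $(a,p,b,d)\in\NN^4$ with $a,p\geq1$. Its \emph{points} are the pairs $(a+jp,b+jd)$ for $j\in\NN$. A \emph{test} is a line together with a number $B\in\NN$. We say that $T$ \emph{passes} the test if both of the following hold:
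\begin{enumerate}[(T1)]
\item $T(a+jp)\geq b+jd$ for all $j\in\NN$;
\item if $d<2p$, then $T(n)\geq dn/p-B$ for all $n\in\NN$.
\end{enumerate}
We call $T$ \emph{weakly manageable} if we can decide whether it passes a given test. The reason for (T2) is that a machine can achieve a slope below $2$ only on its first walk across the input, when it does not yet know the length.

\begin{proposition}\label{weak}
Suppose that $T(n)\geq n+1$ for all $n$.
\begin{enumerate}[a)]
\item If $T$ is weakly manageable, it is computable.
\item If $T$ is manageable, it is weakly manageable.
\item If $T$ is non-decreasing and weakly manageable, it is manageable.
\end{enumerate}
\end{proposition}
\begin{proof}
a) For $a,b\geq1$, the test with $p=b$ and $d=B=0$ is passed iff $T(a)\geq b$.

b) Condition (T1) is an instance of~\eqref{manag}. Condition (T2) is trivial for $d=0$ and for $n=0$. Otherwise it says that $T(r+jp)\geq\lceil dr/p\rceil-B+jd$ for $1\leq r\leq p$ and all $j$. After dropping the finitely many $j$ with a negative right-hand side, these are $p$ instances of~\eqref{manag}.

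c) For $k=0$, use a). Otherwise we may assume that $B_1/A_1\geq B_i/A_i$ for all $i\geq2$. Replacing $(x_1,x_i)$ by $(x_1+A_i,x_i-A_1)$ preserves the argument of $T$ in~\eqref{manag} and does not decrease the right-hand side. So it suffices to consider $x_2,\dots,x_k<A_1$, which leaves finitely many conditions of the form (T1). If $d<2p$, then (T1) and monotonicity give $T(n)\geq d\lfloor(n-a)/p\rfloor\geq dn/p-2a-2p$ for $n\geq a$, and the last expression is negative for $n<a$. Hence (T1) is equivalent to passing the test with $B=2a+2p$.
\end{proof}

\paragraph{Crossing sequences.}
Boundary $i$ separates cells $i-1$ and $i$. The \emph{crossing sequence} of a run at boundary $i$ lists the states entered by the steps that cross this boundary. The number of steps in a run is the sum of the lengths of its crossing sequences. We use Hennie's cut-and-paste argument~\cite{Hennie} in the following form.

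\begin{lemma}\label{splice}
Let $\gamma$ and $\gamma'$ be runs of $M$ on inputs $uv$ and $u'v'$, where $u$ and $u'$ are non-empty. Suppose that $\gamma$ has the same crossing sequence at boundary $|u|$ as $\gamma'$ has at boundary $|u'|$. Then there is a run on $uv'$ that acts on the cells left of boundary $|u|$ as $\gamma$ does, and on the other cells as $\gamma'$ acts right of boundary $|u'|$.
\end{lemma}
\begin{proof}
The crossings cut each run into pieces that lie alternately left and right of the boundary. Interleave the left pieces of $\gamma$ with the right pieces of $\gamma'$. Each piece then starts in the correct state and finds the correct contents on its side of the tape.
\end{proof}

We call this operation \emph{splicing}. Splicing a run with itself deletes or repeats the part of the input between two boundaries in $\{1,\dots,n\}$ that carry equal crossing sequences.

\section{Running times of one-tape machines}

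In this section we show that a halting machine either has a running time described by finitely many lines, or is slow somewhere in every long interval of lengths. The key is a measure of crossing sequences that cannot jump.

An \emph{occurrence} of a sequence $s$ is a run of $M$ on an input $uv$, with $u$ non-empty, that has the crossing sequence $s$ at boundary $|u|$. Let $S$ be the set of sequences that have an occurrence. For $s\in S$, let $\lambda(s)$ and $\rho(s)$ be the least values of $|u|$ and of $|v|$ in an occurrence of $s$. By splicing, some occurrence attains both values; we call it \emph{minimal}. In a minimal occurrence, the crossing sequences at boundaries $1,\dots,|u|$ are pairwise distinct, since otherwise we could shorten $u$. Likewise, those at boundaries $|u|,\dots,|uv|$ are pairwise distinct.

The \emph{height} of $s$ is $\max\{\lambda(s),\rho(s)\}$. The empty sequence has height $1$. For $k\geq2$, we say that $M$ \emph{skips} $k$ if no sequence in $S$ has height $k$.

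\begin{lemma}\label{nojump}
If $M$ skips $k$, then all sequences in $S$ have height less than $k$.
\end{lemma}
\begin{proof}
Suppose not. Among the occurrences of sequences of height at least $k$, choose a run $\gamma$ with the fewest steps, and let $n$ be the length of its input. Let $\gamma^-$ be $\gamma$ without its last step, and let $c_1,\dots,c_n$ be the crossing sequences of $\gamma^-$ at boundaries $1,\dots,n$. They all have height at most $k-1$. So the last step of $\gamma$ crosses some boundary $i\in\{1,\dots,n\}$ and extends $c_i$ to a sequence $s$ of height at least $k$.

Suppose that this step goes to the right. Splice the left part of $\gamma^-$ at boundary $i$ with the right part of a minimal occurrence of $c_i$. The resulting run ends on the same cell, in the same state and scanning the same symbol as $\gamma^-$, so the last step of $\gamma$ can be appended to it. Hence $\rho(s)\leq\rho(c_i)\leq k-1$. If $i=1$, then $\lambda(s)=1$. If $i>1$, splice the left part of a minimal occurrence of $c_{i-1}$ with the right part of $\gamma$ at boundary $i-1$. This gives $\lambda(s)\leq\lambda(c_{i-1})+1\leq k$.

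If the step goes to the left, the symmetric argument gives $\lambda(s)\leq\lambda(c_i)\leq k-1$, and either $i=n$ and $\rho(s)=0$, or $\rho(s)\leq\rho(c_{i+1})+1\leq k$. In both cases $s$ has height exactly $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lines}
Suppose that $M$ skips $k$ and that all its computations on inputs of length at most $2k$ are finite. Then $M$ is linear. Moreover, from $M$ and $k$ we can compute a number $N$ and a finite set $\Lambda$ of lines such that
\begin{enumerate}[a)]
\item $t_M(a+jp)\geq b+jd$ for all $(a,p,b,d)\in\Lambda$ and $j\in\NN$;
\item for each $n>3N^2$, the pair $(n,t_M(n))$ is a point of a line in $\Lambda$;
\item if $(a,p,b,d)\in\Lambda$ and $d<2p$, then $t_M(n)\geq dn/p-4N$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{nojump}, every sequence in $S$ occurs on an input shorter than $2k$. So $S$ is finite and we can compute it. Put $N=|S|$. We define a directed graph on $S$, considering runs on inputs of all lengths $n\geq1$.
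\begin{itemize}
\item There is an arc $s\to s'$ if some run has $s$ and $s'$ at boundaries $i$ and $i+1$, where $1\leq i<n$.
\item If some run has $s$ at boundary $1$, let $\win(s)$ be the largest number of steps of such a run that cross boundaries $i\leq1$.
\item If some run has $s$ at boundary $n$, let $\wout(s)$ be the largest number of steps of such a run that cross boundaries $i>n$.
\end{itemize}
By splicing with minimal occurrences, every arc and every number entering these maxima is already realized on an input shorter than $2k$. So the maxima exist and all these data can be computed.

Call a walk $s_1,\dots,s_n$ \emph{complete} if $\win(s_1)$ and $\wout(s_n)$ are defined, and let its \emph{weight} be
\[\win(s_1)+|s_2|+\dots+|s_n|+\wout(s_n).\]
A run on an input of length $n$ yields a complete walk whose weight is at least the number of steps. Conversely, splicing along a complete walk yields a run with as many steps as the weight. Thus, for $n\geq1$, the value $t_M(n)$ is the largest weight of a complete walk with $n$ terms. In particular, $M$ is linear.

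The weight of a cycle is the sum of the lengths of the sequences on it. Consider each complete walk $W$ with $a\leq3N^2$ terms and weight $b$, and each simple cycle $Z$ of length $p$ and weight $d$ that shares a vertex with $W$. Put the line $(a,p,b,d)$ in $\Lambda$. Inserting $j$ copies of $Z$ into $W$ proves a).

For b), take a complete walk with $n>3N^2$ terms and weight $t_M(n)$, and mark one appearance of each of its vertices. As long as there are more than $N^2+2N$ terms, some $N+1$ consecutive terms are unmarked, and we can delete a simple cycle among them. We end with a complete walk $W_0$ that has the same vertex set and at most $N^2+2N$ terms. Let $Z$ be a deleted cycle with the largest ratio of weight to length, and let $p$ be its length. Among any $p$ other deleted cycles, some non-empty subfamily has total length divisible by $p$. Replacing it by copies of $Z$ preserves the total length and does not lower the total weight. We repeat this until fewer than $p$ other cycles remain and insert those into $W_0$. This gives a walk $W$ with at most $N^2+2N+(N-1)N\leq3N^2$ terms. The line of $W$ and $Z$ has a point $(n,t)$ with $t\geq t_M(n)$, and equality holds by a).

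For c), note that $Z$ contains a sequence $s$ with $|s|\leq1$. If $s$ is empty, so are all its successors, and $d=0$. So let $|s|=1$. Start with a minimal occurrence of $s$, for which $\lambda(s)\leq N$, and splice along $j$ turns of $Z$. The resulting run crosses boundary $\lambda(s)+jp$ exactly once. Stop it right after this crossing. By then it has made at least $jd$ steps and has scanned only cells left of the boundary. So $t_M(n)\geq jd$ whenever $n\geq N+jp$. Since $d<2p\leq2N$, we get $t_M(n)\geq d\lfloor(n-N)/p\rfloor\geq dn/p-4N$ for $n\geq N$. For $n<N$ the claim is trivial.
\end{proof}

We can now prove the local gap theorem.

\begin{theorem}\label{window}
For a machine $M$ with $q\geq2$ states that always halts, the following are equivalent.
\begin{enumerate}[a)]
\item $M$ is not linear.
\item $M$ skips no $k\geq2$.
\item For all integers $1\leq w\leq n$,
\[
\max_{n\leq m<n+w}t_M(m)\ \geq\ \Big\lfloor\frac n4\Big\rfloor\cdot\Big\lfloor\log_q\frac w8\Big\rfloor .
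\]
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lines} shows that a) implies b), and taking $w=n$ shows that c) implies a). So assume b). Put $c=\lfloor\log_q(w/8)\rfloor$. We may suppose that $c\geq1$, so $n\geq16$. Call a crossing sequence \emph{short} if its length is less than $c$, and \emph{long} otherwise. There are fewer than $q^c\leq w/8$ short sequences.

Let $k=\lfloor n/2\rfloor$ and take a minimal occurrence of a sequence of height $k$. Its input has a length $\ell$ with $k\leq\ell\leq n$, and it has at least $k$ distinct crossing sequences at boundaries $1,\dots,\ell$. At least $k-n/8\geq n/4$ of them are long. A step changes only one crossing sequence, so some initial part $\gamma$ of this run has long sequences at exactly $\lfloor n/4\rfloor$ of these boundaries. It has short sequences at the others, of which there are at least $\ell/2$.

Divide the boundaries $1,\dots,\ell$ into $\lceil\ell/w\rceil$ blocks of at most $w$ consecutive boundaries. As $\ell\geq n/3\geq w/3$, there are at most $4\ell/w$ blocks. So in some block at least $w/8$ boundaries carry short sequences, and two of these sequences are equal. Let $p<w$ be their distance. By repeating the part between them we obtain, for every $j\in\NN$, a run on an input of length $\ell+jp$ with at least $\lfloor n/4\rfloor$ long crossing sequences. It has at least $\lfloor n/4\rfloor c$ steps, and one of the lengths $\ell+jp$ lies in $[n,n+w)$.
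\end{proof}

The order $n\log w$ is optimal for every $w$, as we will see at the end of Section~\ref{examples}.

\section{Verifying time bounds}

\subsection{Negative results}

We want to use an arbitrary superlinear machine as a clock. The next lemma says that its head provides enough room and enough time. A \emph{sweep} of an interval $I$ of cells is a stretch of consecutive steps in which every boundary between two cells of $I$ is crossed in both directions.

\begin{lemma}\label{sweeps}
If $M$ is superlinear, then for all $L,R\geq2$ some run of $M$ contains $R$ disjoint sweeps of one interval of $L$ cells.
\end{lemma}
\begin{proof}
Suppose that this fails for $L$ and $R$. Let $M$ have $q$ states and tape alphabet $\Gamma$. Fix a run and a cell $x$, and let $J=[x-L+1,x+L-1]$. A \emph{stay} is a maximal period during which the head is in $J$. No configuration repeats, because $M$ always halts, so a stay has at most $K=2Lq|\Gamma|^{2L}$ configurations. Between two visits to $x$ in different stays, the head sweeps $[x-L+1,x]$ or $[x,x+L-1]$. Hence $x$ is visited in fewer than $2R$ stays, and at most $2RK$ times in all.

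So the crossing sequences have bounded length and $S$ is finite. Then $M$ skips some $k$, which contradicts Theorem~\ref{window}.
\end{proof}

Below, $H$ is a deterministic Turing machine started on a blank tape that is infinite only to the right, and its head never falls off the left end. Whether such a machine halts is undecidable.

\begin{theorem}\label{clock}
Let $M$ be superlinear. There is an algorithm that transforms $H$ into a machine $M_H$ such that
\begin{itemize}
\item if $H$ does not halt, then $t_{M_H}(n)=t_M(n)$ for all $n$;
\item if $H$ halts, then $M_H$ has an infinite computation.
\end{itemize}
Consequently, if $M$ runs in time $T$, then $\halt{T}$ is undecidable.
\end{theorem}
\begin{proof}
The machine $M_H$ has the input alphabet of $M$. It imitates $M$ step for step, with the same head movements, and maintains some additional data deterministically. It deviates from $M$ only if an \emph{alarm} is raised, in which case it enters an infinite loop. We do not know where $M$ will make its sweeps, so we start simulations of $H$ everywhere.

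\medskip\noindent\emph{The rules.}
Some boundaries are \emph{walls}, and they divide the tape into \emph{segments}. The \emph{status} of a segment is \emph{idle} or \emph{busy}. There is an additional track for tape symbols of $H$, which is blank in idle segments. Each busy segment contains one \emph{worker}, a finite control located on one of its cells. Initially all boundaries are walls and all segments are idle.
\begin{itemize}
\item When the head crosses a wall between two idle segments, this wall is removed. The united segment becomes busy, and a new worker is put on the cell where the head arrives.
\item A worker walks to the left end of its segment and simulates $H$ from there on the additional track. If $H$ halts, the worker raises the alarm. If $H$ is about to leave the segment, the worker walks back to the left end, erasing the track. There it disappears, and the segment becomes idle.
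\item Each step of a worker is either a move to a neighbouring cell of its segment or a \emph{final} step, that is, the alarm or the disappearance. A move is carried out when the head goes from the worker's cell to that same neighbour. A final step is carried out when the head is about to leave the worker's cell in either direction. Until then the worker waits.
\end{itemize}

\noindent\emph{The rules cost no extra steps.}
A waiting worker is stored in its cell, and a moving or newly created worker is carried in the state of $M_H$. The state also holds the status of the segment that contains the head. Each boundary has a \emph{label}. It tells whether the boundary is a wall and, if so, gives the status of the adjacent segment on the side away from the head. When the head crosses a wall, the label and the state together give the statuses on both sides. If both are idle, $M_H$ removes the wall as described. Otherwise it exchanges the status in the label with the one in its state. No other label has to change, since no label describes the segment that contains the head.

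It remains to store the labels. Every cell other than the scanned one stores the label of its boundary that faces away from the head. On arriving at a cell, $M_H$ has the label of the boundary just crossed in its state and reads the other label from the cell. On leaving, it carries the updated label of the boundary that it crosses and writes the other label into the cell. So it always knows both labels of the scanned cell. A cell that has not been visited is interpreted as holding the initial data. Thus $M_H$ is an ordinary machine that can be constructed from $H$, and it is deterministic if $M$ is.

\medskip\noindent\emph{Correctness.}
If $H$ does not halt, there is never an alarm, so $t_{M_H}=t_M$. Suppose that $H$ halts and stays within its first $\sigma\geq2$ cells. A worker in a segment of at least $\sigma$ cells never disappears. So idle segments have fewer than $\sigma$ cells, and all segments have fewer than $2\sigma$ cells. Hence there is a bound $K$, depending only on $H$, on the number of steps of any worker.

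Let $L=6\sigma$, and consider a run without an alarm and an interval $I$ of $L$ cells. An \emph{event} is the removal of a wall that bounds a cell of $I$, or a step of a worker located in $I$. We claim that every sweep of $I$ contains an event. At the start of the sweep, $I$ contains two adjacent segments. Without an event, they keep their walls and their statuses, and their workers do not advance. If both are idle, the sweep crosses the wall between them and removes it. If one is busy, it has at least two cells, and the head goes from the worker's cell to each neighbour within the segment. Then the worker makes a step. This proves the claim.

At most $L+1$ events are removals of walls. Every worker that is ever in $I$ was created by the removal of a wall within distance $2\sigma$ of $I$, so there are at most $L+4\sigma+1$ such workers. Hence a run without an alarm contains at most $L+1+(L+4\sigma+1)K$ disjoint sweeps of $I$. By Lemma~\ref{sweeps}, some run of $M$ contains more sweeps of such an interval, and $M_H$ raises the alarm while imitating it.

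Finally, if $M$ runs in time $T$, then $M_H$ runs in time $T$ iff $H$ does not halt.
\end{proof}

The second obstacle to decidability lies in the function $T$ itself.

\begin{lemma}\label{necessary}
If $T(n)\geq n+1$ for all $n$ and $\halt{T}$ is decidable, then $T$ is weakly manageable.
\end{lemma}
\begin{proof}
Let $g(n)\geq n+1$ be a function given by a finite table and a rule $g(n+p)=g(n)+d$ for $n\geq n_0$, where $d\geq p\geq1$. We first construct a machine with $t_M=g$. By doubling $p$ and $d$, we may assume that $d-p$ is even. The machine walks to the right, remembering its position exactly up to $n_0+p$ and modulo $p$ afterwards. At each non-blank cell $n_0+jp$ with $j\geq1$, it wastes $d-p$ steps. Suppose that it finds the first blank in cell $n$.
\begin{itemize}
\item If $n\leq n_0+p$, it has made $n$ steps, and it halts after $g(n)-n\geq1$ more.
\item Otherwise $n=r+jp$ with $n_0<r\leq n_0+p$, and it has made $r+jd$ steps. It halts after $g(r)-r\geq1$ more, for a total of $g(r)+jd=g(n)$.
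\end{itemize}
So we can decide whether $T(n)\geq g(n)$ for all $n$. Taking $g(n)=n+1$ except at one argument, we see that $T$ is computable.

Now let a test $(a,p,b,d)$, $B$ be given. Suppose that $d<2p$. Let $g(n)$ be the maximum of $n+1$, of $\lceil dn/p\rceil-B$ and, if $n=a+jp$ with $j\in\NN$, of $b+jd$. Then $T$ passes the test iff $T(n)\geq g(n)$ for all $n$. We can compute an $n_0$ from which on $g(n+p)=g(n)+\max\{d,p\}$, so the construction above applies.

Suppose that $d\geq2p$, so that only (T1) matters. By treating even and odd $j$ separately, we may assume that $d-2p$ is even. By checking finitely many initial points directly, we may also assume that $b\geq a+2$. Consider the following machine.
\begin{itemize}
\item Walk to the right, marking cell $a-1$, until the first blank is found in cell $n$. If $n$ is not of the form $a+jp$ with $j\in\NN$, halt with step $n+1$.
\item Otherwise move to cell $n-1$. As long as the scanned cell is unmarked, waste $d-2p$ steps and then move $p$ cells to the left.
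\item On the marked cell, $n+1+j(d-p)=a+1+jd$ steps have been made. Halt after $b-a-1$ more.
\end{itemize}
It makes $b+jd$ steps on inputs of length $a+jp$ and $n+1$ steps on the other lengths $n$. So it runs in time $T$ iff (T1) holds.
\end{proof}

\subsection{Positive results}

There are no other obstacles. Together with Proposition~\ref{trivial}, the next theorem covers every function $T$.

\begin{theorem}\label{main}
Let $T(n)\geq n+1$ for all $n$. The problem $\halt{T}$ is decidable iff $T$ is weakly manageable and every machine that runs in time $T$ is linear.
\end{theorem}
\begin{proof}
The two conditions are necessary by Lemma~\ref{necessary} and Theorem~\ref{clock}. Suppose that they hold. Then $T$ is computable by Proposition~\ref{weak}. Given $M$, we run the following two procedures in parallel.
\begin{enumerate}[(i)]
\item Search for an $n$ and a run with more than $T(n)$ steps on an input of length $n$. If one is found, \textbf{return 0}.
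\item For $k=2,3,\dots$, simulate all computations on all inputs of length at most $2k$. If this finishes, we know all sequences of height at most $k$ together with their heights, so we know whether $M$ skips $k$. At the first skipped $k$, compute $N$ and $\Lambda$ from Lemma~\ref{lines}. Check that $t_M(n)\leq T(n)$ for all $n\leq3N^2$, and that $T$ passes the test with $B=4N$ for each line in $\Lambda$. If so, \textbf{return 1}; otherwise \textbf{return 0}.
\end{enumerate}
An answer given by (i) is clearly correct. If (ii) returns 1, then $M$ runs in time $T$ by Lemma~\ref{lines}\,b). If $M$ runs in time $T$, then all checks in (ii) succeed by parts a) and c) of that lemma. So an answer given by (ii) is also correct.

If $M$ does not run in time $T$, then (i) terminates. If it does, then $M$ is linear by assumption. By Theorem~\ref{window} it skips some $k$, so (ii) terminates.
\end{proof}

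Theorem~\ref{window} turns the second condition into a statement about the values of $T$.

\begin{corollary}\label{windowcor}
Suppose that $T(n)\geq n+1$ for all $n$ and that
\[
\inf_{2\leq w\leq n}\ \frac{\max_{n\leq m<n+w}T(m)}{n\log w}=0 .
\]
Then $\halt{T}$ is decidable iff $T$ is weakly manageable.
\end{corollary}
\begin{proof}
Suppose that a superlinear machine with $q$ states runs in time $T$. For $w\geq(8q)^2$, Theorem~\ref{window} shows that the quotient is at least $1/(16\log q)$. For smaller $w$, it is at least $1/(2\log 8q)$ because $T(n)>n$. So there is no such machine, and Theorem~\ref{main} applies.
\end{proof}

Taking $w=n$, we see that $\halt{T}$ is decidable for every manageable $T(n)=o(n\log n)$. This contains \cite[Theorem~4.7]{G13}, without the assumption on the rate of convergence. The corollary also applies whenever $T(m)\leq Cm$ holds on arbitrarily long intervals for a fixed $C$, however large $T$ is elsewhere. For monotone bounds it gives the exact answer.

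\begin{theorem}\label{monotone}
Let $T$ be non-decreasing with $T(n)\geq n+1$ for all $n$. The problem $\halt{T}$ is decidable iff $T$ is manageable and $\liminf T(n)/(n\log n)=0$.
\end{theorem}
\begin{proof}
By Proposition~\ref{weak}, manageability and weak manageability coincide for $T$. Suppose that the lower limit is $0$. Choose a large $m$ for which $T(m)/(m\log m)$ is small and put $w=n=\lfloor m/2\rfloor$. On $[n,n+w)$ the function $T$ is at most $T(m)$, so Corollary~\ref{windowcor} applies and gives the equivalence.

Suppose that the lower limit is positive. For constants $C$ and $n_0$, consider the machine that halts in $n+1$ steps if $n<n_0$, and otherwise makes round trips over the input. At first all cells are alive. Each trip leaves only every $C$-th living cell alive, and the machine halts when none is left. For large $n$ it makes between $n\log_Cn$ and $3n\log_Cn$ steps. So it is superlinear, and it runs in time $T$ if $C$ and then $n_0$ are chosen large enough. By Theorem~\ref{clock}, the problem $\halt{T}$ is undecidable.
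\end{proof}

Another case with a simple answer arises when the bound is itself a running time.

\begin{corollary}
Let $M$ always halt. It is decidable whether a given machine runs in time $t_M$ iff $M$ is linear.
\end{corollary}
\begin{proof}
If $M$ is superlinear, use Theorem~\ref{clock}. If $M$ is linear, it skips some $k$. By Lemma~\ref{lines}\,a) and b), the graph of $t_M$ is definable in Presburger arithmetic, so $t_M$ is manageable. Now use Proposition~\ref{trivial} or Theorem~\ref{main}.
\end{proof}

\section{Examples and limitations}\label{examples}

\paragraph{A large bound that can be verified.}
Let $n_0=1$ and $n_{i+1}=2^{n_i}$. Put $T(n)=(i+2)n_i$, where $i$ is least with $n\leq n_i$. This function is computable and non-decreasing, and $T(n)/n$ tends to infinity at a computable rate. Such functions are manageable \cite[Proposition~2.3]{G13}. Since $T(n_i)=o(n_i\log n_i)$, the problem $\halt{T}$ is decidable, although $T(n)\geq2^n$ for all $n=n_i+1$.

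\paragraph{A small bound that cannot be verified.}
Let $\chi(n)=1$ if $n=2^e(2j+1)$ and the $e$-th Turing machine halts on the blank tape within $j$ steps, and let $\chi(n)=0$ otherwise. The function $T(n)=2n+2-\chi(n)$ is computable and increasing. It satisfies $T(n)\geq2n+2$ for all $n=2^e+j2^{e+1}$ iff the $e$-th machine does not halt. So it is not manageable, and $\halt{T}$ is undecidable.

\paragraph{Weak manageability is strictly weaker.}
Let $T(2m)=3m+2-\chi(m)$ and $T(2m+1)=2m+2$. As above, $T$ is not manageable. Every test with $d>p$ fails, by (T2) if $d<2p$ and by (T1) otherwise. For $d\leq p$, condition (T2) holds. Condition (T1) then holds at all even arguments beyond a computable bound, and at odd arguments it is a linear inequality. So $T$ is weakly manageable, and $\halt{T}$ is decidable by Corollary~\ref{windowcor}.

\paragraph{Bounds that look alike.}
Let $\alpha=\alpha_0\alpha_1\dots$ be a computable binary sequence with infinitely many ones. Number the binary digits of $n$ from $0$, starting with the least significant one. Let $v_\alpha(n)$ be the least $i$ for which digit $i$ of $n$ differs from $\alpha_i$, and put
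\[T_\alpha(n)=(n+1)(1+v_\alpha(n)).\]
Call $\alpha$ \emph{easy} if some nondeterministic algorithm, given $k$, works in time $2^{O(k)}$, outputs $\alpha_0\dots\alpha_{k-1}$ on at least one branch, and gives up on every branch that does not output this word. In the setting of deterministic machines over a fixed one-letter alphabet, we require this algorithm to be deterministic.

\begin{theorem}\label{adic}
The function $T_\alpha$ is manageable, and $\halt{T_\alpha}$ is undecidable iff $\alpha$ is easy.
\end{theorem}
\begin{proof}
Given an instance of~\eqref{manag}, let $J=\max_iB_i$. The right-hand side is at most $J$ times the argument, so we may replace $v_\alpha$ by $\min\{v_\alpha,J\}$. This function depends only on $n\bmod2^J$ and is determined by $\alpha_0,\dots,\alpha_{J-1}$. The instance thus becomes a sentence of Presburger arithmetic, and $T_\alpha$ is manageable. By Theorem~\ref{main}, it remains to show that a superlinear machine runs in time $T_\alpha$ iff $\alpha$ is easy.

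Let $M$ be such a machine, with $q$ states. Given $k$, put $c=8(k+1)$ and apply Theorem~\ref{window} with $w=n=8q^c$. It gives an $m<16q^c$ with $t_M(m)\geq2q^cc\geq(m+1)(k+1)$. Our algorithm guesses an $m<16q^c$, an input of length $m$, and a run on it with $(m+1)(k+1)$ steps. If it succeeds, then $v_\alpha(m)\geq k$, and it outputs the lowest $k$ digits of $m$. This takes time $2^{O(k)}$. For a deterministic machine over one letter, we simply try all $m$.

Conversely, let $\alpha$ be easy. We need a subroutine that starts and ends on cell $-1$ and works on spare tracks. Its $j$-th call increases a unary counter to $j$ and either gives up or brings $\alpha_{4j},\dots,\alpha_{4j+3}$ into the finite control. A one-tape simulation of the algorithm for $\alpha$ does this in at most $2^{Kj}$ steps, for a constant $K$. A deterministic machine with at least two input letters reads the nondeterministic choices from successive unused letters of its input. The first $j$ calls use $2^{O(j)}$ letters, so fetching them only increases $K$.

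Our machine keeps two sieves, and at first every input cell is alive in both. It walks to cell $n$, computing $n\bmod16$ and leaving every $16$-th cell alive in the second sieve. If $v_\alpha(n)<4$, it halts with step $n+1$. Otherwise it performs the following stage for $j=1,2,\dots$
\begin{itemize}
\item Walk to cell $-1$, leaving every $2^K$-th living cell of the first sieve alive. Now $\lfloor n/2^{Kj}\rfloor$ of its cells are alive. If there are none, halt.
\item Call the subroutine, and halt if it gives up. The call takes at most $2^{Kj}\leq n$ steps, so it does not run out of input letters.
\item Walk to cell $n$. Count the $\lfloor n/16^j\rfloor$ living cells of the second sieve modulo $16$, and leave every $16$-th of them alive. This gives digits $4j,\dots,4j+3$ of $n$. Halt if they differ from those of $\alpha$.
\end{itemize}
A stage takes at most $4(n+1)$ steps, and stage $j$ is entered only if $v_\alpha(n)\geq4j$. So the machine runs in time $T_\alpha$. If $n\geq2^{Kj}$ and $v_\alpha(n)\geq4j$, then with suitable choices it enters stage $j$, after at least $jn$ steps. So it is superlinear.
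\end{proof}

The sequence $111\dots$ is easy. On the other hand, every easy sequence can be computed deterministically in time $2^{2^{O(k)}}$, so diagonalization gives a computable sequence that is not easy. Yet the sequences $\big(T_\alpha(n)/(n+1)\big)_{n\in\NN}$ have the same finite blocks for all $\alpha$. Indeed, a block of values of $v_\alpha$ that are all below $J$ reappears in $v_\beta$ after any shift congruent to $\sum_{i<J}(\beta_i-\alpha_i)2^i$ modulo $2^J$. So the second condition of Theorem~\ref{main} cannot be read off from these blocks, and any equivalent condition must distinguish the easy sequences from the others.

Finally, let $\alpha=111\dots$, so that $v_\alpha(m)$ is the exponent of $2$ in $m+1$. The proof above gives a superlinear machine that runs in time $T_\alpha$. Let $n\geq w$ be a multiple of the least power of two that exceeds $w$. Then $v_\alpha(m)\leq\log w$ for all $m\in[n,n+w)$, and the machine makes at most $2n(1+\log w)$ steps on all these lengths. Hence the bound in Theorem~\ref{window} has the right order for every width $w$.

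\end{document}
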